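# Ground-State Energy of a Bose Gas in a 1D Crystal with Random Vacancies: Logarithmic Law and Oscillations Beyond Mean Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a repulsive Bose gas in a Dirac comb whose deltas are removed independently with probability $p$, we determine the ground-state energy per particle $\varepsilon$ of the infinite system. In mean-field theory we obtain it, for every interaction strength $g>0$, as the limit of finite-cell averages with an exponentially small error. For weak interaction or low density we go beyond mean field. For the many-body Hamiltonian with deltas of any finite strength we prove that $\varepsilon=\pi^2/X^2-2\pi^2\Theta/X^3+O(X^{-4})$. Here $X$ is an explicit length, equal to $\ln g/\ln p$ at leading order in mean field, and $\Theta$ is an explicit periodic function of $X$. The error is uniform from the Gross–Pitaevskii to the Tonks–Girardeau regime. It follows that the recently reported exponential decrease of the energy with $p$ fails at small $g$. We also give the chemical potential, a bound on the boson distribution, and the energy for few vacancies.

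## I. Introduction

The ground-state energy (GSE) of a homogeneous one-dimensional Bose gas with contact repulsion is known exactly [1]. Among random scatterers the problem changes, because the lowest one-particle states live in rare long regions free of scatterers. An ideal gas condenses into these states [2]. For binary disorder their density is exponentially small and carries a periodic amplitude [3]. A weak repulsion spreads the bosons over many such regions, which is the Lifshitz glass of Lugan *et al.* [4].

Rigorous results for the energy of this interacting gas are of leading order at most. Seiringer, Yngvason and Zagrebnov [5] considered Poisson-distributed deltas. They derived the Gross–Pitaevskii (GP) functional in a mean-field limit and showed that its minimum is given, to leading order, by independent hard-wall intervals. Kerner, Pechmann and Spitzer [6] treated impenetrable deltas with a coupling that vanishes as the system grows. For a lattice GP model with a Bernoulli potential, Bishop and Wehr [7] bounded the GSE between two multiples of $1/\ln^2g$, and left open whether the constants coincide. A two-term expansion is known for interacting fermions between impenetrable barriers [8].

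Recently Guerrero-Cruz and Solís [9] solved the GP equation numerically for combs of up to about a thousand deltas with random vacancies. They fitted the GSE with an exponential in the vacancy fraction, and they extrapolated the case of one vacancy to infinite size.

Here we treat their crystal analytically in the thermodynamic limit. Theorem 1 gives the GP energy at all $g>0$ with a controlled error. Theorem 2, the main result, gives the many-body GSE through the order at which the delta strength, the crystal period and the discreteness of the bosons first appear. We borrow the picture of filling long intervals from Refs. [4,5,7], and the idea of sharing each delta between its two intervals from Ref. [5]. The extra precision comes from adapting the shares to the disorder, and from a bound on the interaction energy that is uniform in the coupling.

Section II defines the system. Section III derives the bounds. Section IV gives the GSE, and Sec. V the chemical potential, the boson distribution and the range of validity of mean-field theory. Section VI contains the conclusions.

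## II. One-dimensional Bose gas in a diluted Dirac comb

### A. Dimensionless Hamiltonian and Gross–Pitaevskii functional

Lengths are measured in units of the period $a$, and energies in units of $\hbar^2/2ma^2$. On a ring of $M$ sites the potential is

$$V(x)=\sigma\sum_j\eta_j\,\delta(x-j),\qquad \sigma>0 .$$

The $\eta_j$ are independent, equal to $0$ with probability $p\in(0,1)$ and to $1$ with probability $q=1-p$. In the usual Kronig–Penney convention $\sigma=2P_0$, so $P_0=10$ means $\sigma=20$.

The Hamiltonian of $N=\lfloor\rho M\rfloor$ bosons is

$$H=\sum_{i=1}^N\big[-\partial_i^2+V(x_i)\big]+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0. \tag{1}$$

We write $\varepsilon$ for any limit point of its GSE per particle as $M\to\infty$ at fixed $\rho$ and $c$. All statements about this limit hold with probability one.

Put $g=c\rho$ and $Q(\psi)=\int|\psi'|^2+\sigma\sum_j\eta_j|\psi(j)|^2$. The GP energy per particle is

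$$\varepsilon_{{\rm GP},M}=\frac1M\min\Big\{Q(\psi)+g\int|\psi|^4:\ \int|\psi|^2=M\Big\}. \tag{2}$$

It equals $g$ for the free gas, as in the tables of Ref. [9]. Its limit $\varepsilon_{\rm GP}$ exists by Theorem 1 below, and a product trial state gives $\varepsilon\le\varepsilon_{\rm GP}$.

For $\mu>0$ we also use the functional $\Omega(\phi)=Q(\phi)-\mu\int\phi^2+\int\phi^4$. It is strictly convex in $\phi^2$, so it has a unique nonnegative minimizer. The minimizer is either zero or strictly positive, and it solves $-\phi''+V\phi+2\phi^3=\mu\phi$. A positive maximum cannot lie on a delta, where $\phi'$ jumps upward. Hence

$$\phi^2\le\mu/2 . \tag{3}$$

The same statements hold inside an interval with Dirichlet ends.

Define the pressure $\Pi_M(\mu)=-\min\Omega/M=M^{-1}\int\phi^4$. The substitution $\phi=\sqrt g\,\psi$ gives

$$\varepsilon_{{\rm GP},M}=\max_\mu\big[\mu-\Pi_M(\mu)/g\big]. \tag{4}$$

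The maximum is attained at the Lagrange multiplier of (2), $\mu=\varepsilon_{{\rm GP},M}+(g/M)\int\psi^4$. It lies in $[2g,\,2g+2\sigma]$, by the Schwarz inequality and the trial function $\psi=1$.

### B. Effective length of a gap

A *gap* is the interval between two consecutive surviving deltas. There are $q$ gaps per unit length. Their lengths are independent, with $\mathbb P(L>x)=p^{\lfloor x\rfloor}$ for $x\ge0$.

A long wave penetrates the wall of a gap by a distance that depends on the lengths $L_1,L_2,\dots$ of the gaps behind that wall. This distance will turn out to be the continued fraction

$$\xi=f\big(L_1+f(L_2+\cdots)\big),\qquad f(y)=\frac{y}{1+\sigma y}. \tag{5}$$

It converges because $f'(y)=(1+\sigma y)^{-2}$, and it satisfies $1/(\sigma+1)\le\xi\le1/\sigma$.

With $\xi'$ an independent copy of $\xi$, define for all real $x$ and $u>0$

$$\mathcal N(x)=q\,\mathbb E\,p^{\lfloor x-\xi-\xi'\rfloor},\quad G_1(x)=\int_x^\infty\!\mathcal N,\quad G_2(x)=\int_x^\infty\! G_1,\quad S_u(x)=\sum_{j\ge0}G_1(x+ju). \tag{6}$$

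For $x\ge2/\sigma$ we have $G_1(x)=q\,\mathbb E\,(L+\xi+\xi'-x)_+$. Next, with $u_0=3/(2\pi^2)$, put

$$T_u=\frac{u\,S_u}{u+u_0},\qquad T_0=\frac{G_2}{u_0},\qquad \Theta_u(X)=\min_{y\in\mathbb R}\big[y+p^{-X}T_u(X+y)\big]. \tag{7}$$

The function $\mathcal N$ is nonincreasing and obeys $\mathcal N(x+1)=p\,\mathcal N(x)$. Therefore $\Theta_u$ has period one, and

$$C^{-1}p^x\le T_u(x)\le Cp^x \tag{8}$$

with $C$ depending only on $p$ and $\sigma$. Since $G_2\le uS_u\le G_2+uG_1$, we also have $T_u=T_0\,[1+O(u)]$ as $u\to0$.

The physical parameters enter through $X>0$, $u$ and $\kappa$, defined by

$$p^X\big(c+X^{-2}\big)=g,\qquad u=u_0\,cX^2,\qquad \kappa=\frac{2\pi^2}{X^3}. \tag{9}$$

The first equation has a unique solution, and $X\to\infty$ exactly when $\min(g,\rho)\to0$. It can be rewritten as

$$\rho=p^X(1+u_0/u),\qquad\text{so that}\qquad S_u/\rho=p^{-X}T_u . \tag{10}$$

As will appear below, $X$ is the typical length of an occupied gap, and $\kappa u$ is the repulsion energy of one pair of bosons inside it.

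## III. Mathematical approach to bound the ground-state energy

### A. Finite cells

Let $\phi_K$ be the nonnegative minimizer of $\Omega$ on $[-K,K+1]$ with Dirichlet ends, and put

$$\Pi^{(K)}(\mu)=\mathbb E\int_0^1\phi_K^4 .$$

The average runs over $2K$ sites, so $\Pi^{(K)}$ is a polynomial in $p$.

**Lemma 1.** *$\Pi_M$ converges to a nonrandom function $\Pi$, locally uniformly in $\mu>0$. Moreover $0\le\Pi-\Pi^{(K)}\le Ce^{-\gamma K}$, where $C,\gamma>0$ can be chosen uniformly for $\mu$ in a compact subset of $(0,\infty)$.*

*Proof.* First, the minimizer increases with the domain. Let $\phi$ and $\chi$ be the minimizers on a larger and a smaller domain. Then

$$\Omega(\max(\phi,\chi))+\Omega(\min(\phi,\chi))=\Omega(\phi)+\Omega(\chi).$$

So $\max(\phi,\chi)$ is also a minimizer on the larger domain, and it equals $\phi$ by uniqueness.

Fix an integer $n_0>1+\pi/\sqrt\mu$. On a block of length $n_0$ with no delta inside, the Dirichlet minimizer is nonzero. It exceeds some $A>0$ on the central unit interval of the block. Place $\lfloor K/n_0\rfloor$ consecutive blocks on each side of $[0,1]$. Count the delta-free blocks on each side, and let $n$ be the smaller count.

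Suppose $n\ge1$, and let $\phi$ be the minimizer on the ring. Put $v=\phi/\phi_K-1\ge0$. The Wronskian $W=\phi_K^2v'$ is continuous across the deltas, and

$$W'=2\phi\,\phi_K(\phi^2-\phi_K^2)\ge4\phi_K^4\,v .$$

Take $x\in[0,1]$ and assume $W(x)\ge0$; otherwise argue toward the left. Then $W$ and $v$ are nondecreasing to the right of $x$. By (3), $v'\ge2W/\mu$ there. Across the central unit interval of each delta-free block, $v$ therefore grows at least by the factor $1/\theta=1+4A^4/\mu$.

On each such interval we also have $v\le\sqrt{\mu/2}/A$. Hence $v(x)\le C\theta^n$, and

$$0\le\phi^4-\phi_K^4\le C\theta^n\quad\text{on }[0,1].$$

By (3), this last bound also holds when $n=0$.

Summing over translates and using the ergodic theorem, all limit points of $\Pi_M$ lie between $\Pi^{(K)}$ and $\Pi^{(K)}+C\,\mathbb E\theta^n$. Finally,

$$\mathbb E\theta^n\le2\big[1-(1-\theta)p^{n_0-1}\big]^{\lfloor K/n_0\rfloor}.$$

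Letting $K\to\infty$ shows that the limit exists. The convergence is locally uniform because $\Pi_M$ is convex. ∎

### B. Bosons within a single gap

Consider the interval $[0,L]$ with the one-particle form

$$\int_0^L|\chi'|^2+\frac{|\chi(0)|^2}{a_-}+\frac{|\chi(L)|^2}{a_+},\qquad 0<a_\pm\le\infty .$$

We call $a_\pm$ the *wall lengths*. Let $\lambda_0\le\pi^2/L^2$ and $\lambda_1$ be the two lowest eigenvalues. Let $\chi_0$ be the normalized ground state, and $I=\int\chi_0^4\ge1/L$. Let $E_n$ be the GSE of $n$ bosons in this interval with the interaction in (1).

**Lemma 2.** *If $\lambda_1-\lambda_0\ge\pi^2/L^2$, then for all $c>0$ and $n\ge1$,*

$$E_n\ge n\lambda_0+\frac{cI\,n(n-1)}{1+12\,c(n-1)L}. \tag{11}$$

*Proof.* Let $n\ge2$, let $z=c(n-1)$, and let $h_i$ be the one-particle operator. Following Hall and Post [10], write the Hamiltonian minus $n\lambda_0$ as

$$\frac1{n-1}\sum_{i<j}\big[h_i+h_j-2\lambda_0+2z\,\delta(x_i-x_j)\big].$$

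It suffices to bound each bracket below by $2zI/(1+12zL)$.

Write a normalized two-particle state as $\alpha\,\chi_0\otimes\chi_0+\Psi$, with $\Psi$ orthogonal to $\chi_0\otimes\chi_0$. Put $D=\langle\Psi,(h_1+h_2-2\lambda_0)\Psi\rangle$. By hypothesis,

$$D\ge\frac{\pi^2}{L^2}\|\Psi\|^2,\qquad \|\partial_1\Psi\|^2\le D+\lambda_0\|\Psi\|^2\le2D .$$

Now apply the elementary inequality $\sup|\chi|^2\le2\|\chi\|^2/L+L\|\chi'\|^2$ to $\chi_0$, and to $\Psi$ in its first variable. This gives

$$I\le\frac{12}L,\qquad y^2:=\int|\Psi(x,x)|^2dx\le3LD .$$

The expectation of the bracket is therefore at least

$$\frac{\pi^2}{2L^2}(1-|\alpha|^2)+\frac{y^2}{6L}+2z\big(|\alpha|\sqrt I-y\big)^2\ \ge\ \frac{\pi^2}{2L^2}(1-|\alpha|^2)+\frac{2zI\,|\alpha|^2}{1+12zL}.$$

Since $2zI/(1+12zL)\le I/(6L)\le2/L^2$, the claim follows. ∎

For the rest of this section fix $R>0$ and let

$$\mu=k^2=\pi^2/\ell^2,\qquad |\ell-X|\le R .$$

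We take $X$ large. Constants may depend on $p$, $\sigma$ and $R$, but never on $c$ or $\rho$.

A gap is called a *well* if $|L-X|\le\sqrt X$, and we write $d=1+|L-X|$. Define

$$\varpi=\max_{n\ge0}(\mu n-E_n),\qquad F(t)=\max_{n\ge0}\Big[nt-\frac u2n(n-1)\Big]=\sum_{j\ge0}(t-ju)_+ ,$$

where $n$ runs over the integers. By (6),

$$q\,\mathbb E\,F(L+\xi+\xi'-\ell)=S_u(\ell). \tag{12}$$

**Lemma 3.** *Let $a_\pm\le2/\sigma$ and $t=L+a_-+a_+-\ell$. For a well,*

$$\varpi\le\kappa F(t+Cd^2/X), \tag{13}$$

$$\max_{n\ge0}\Big[n(\mu-\lambda_0)-cI\big(1+X^{-1}\big)n(n-1)\Big]\ge\kappa F(t-Cd^2/X). \tag{14}$$

*For a shorter gap, $\varpi=0$. For a longer gap, $\varpi\le C\kappa LX(1+1/u)$.*

*Proof.* The eigenvalues $\lambda_j=k_j^2$ solve

$$k_jL+\arctan(k_ja_-)+\arctan(k_ja_+)=(j+1)\pi .$$

In particular,

$$k_j\ge\frac{(j+1)\pi}{L+a_-+a_+}. \tag{15}$$

For a shorter gap this gives $\lambda_0>\mu$, so $\varpi=0$.

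For a well, (15) gives the hypothesis of Lemma 2. The eigenvalue equation also gives $\pi/k_0=L+a_-+a_++O(X^{-2})$. The function $\chi_0$ is a sine whose phases at the two ends are within $O(1/X)$ of $0$ and $\pi$, so $I=(3/2L)[1+O(1/X)]$. Since $\kappa u=3c/X$ and $|t|\le Cd$,

$$\mu-\lambda_0=\kappa\big[t+O(d^2/X)\big],\qquad 2cI=\kappa u\big[1+O(d/X)\big]. \tag{16}$$

Suppose $\mu n>E_n$. With $z=c(n-1)$, Eq. (11) gives

$$\frac{zL}{1+12zL}\le L^2(\mu-\lambda_0)\le\frac{Cd}X .$$

Because $d/X$ is small, the denominator in (11) is then $1+O(d/X)$.

Both (13) and (14) now follow from (16) and the identity

$$\max_n\Big[n\tau-\frac{\beta u}{2}n(n-1)\Big]=\beta F(\tau/\beta).$$

We use it with $\beta=1-Cd/X$ for (13) and with $\beta=1+Cd/X$ for (14). In both cases $\tau/\beta=t+O(d^2/X)$.

For a longer gap, drop the wall terms and cut the gap into Neumann boxes of length $w\in[\ell/40,\ell/20]$. In each box $\lambda_0=0$, $\lambda_1=\pi^2/w^2$, $I=1/w$ and $\mu w^2<1/24$. By (11), $\mu n>E_n$ forces $12zw<1$, and then $E_n\ge cn(n-1)/(2w)$. Each box thus contributes at most $\mu+\mu^2w/(2c)$. There are at most $40L/\ell$ boxes, and $1/c=u_0X^2/u$. ∎

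### C. Lower bound

Write the strength $\sigma$ of each delta as a sum of two real numbers, and assign one to each adjacent gap. Dropping the continuity of the wave function at the deltas can only lower the energy. Since the interaction is a contact one, the gaps then decouple. The ergodic theorem gives

$$\varepsilon\ge\mu-\frac{q\,\mathbb E\varpi}{\rho}. \tag{17}$$

The finitely many gaps near the point where the ring closes contribute $o(M)$ to the total energy, here and in the upper bound.

Let $J=\lceil X\rceil$. Call a well *isolated* if its $2J$ nearest gaps on each side have lengths at most $X/4$. This event is independent of the length of the well, and it fails with probability at most $CXp^{X/4}$. The sets formed by the $J$ nearest gaps on each side of different isolated wells do not overlap.

Let $y_0<\dots<y_J$ be the deltas to the right of an isolated well, starting with its wall, and put $L_j=y_j-y_{j-1}$. Define

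$$a_J=\frac2\sigma,\qquad a_{j-1}=f\Big(\frac{\tan(kL_j+\arctan ka_j)}{k}\Big). \tag{18}$$

This is the Riccati recursion familiar from random chains [11]. The argument of the tangent lies in $(0,\pi/3)$ for large $X$, so $0<a_{j-1}<1/\sigma$.

The delta at $y_j$ gives the share $1/a_j$ to the gap on its left and $\sigma-1/a_j$ to the gap on its right. The second share is negative for $j<J$. We treat the left side of the well in the same way. All other deltas are split into equal halves, which corresponds to wall length $2/\sigma$.

By (18), the positive function $\sin[k(y_j-x)+\arctan ka_j]$ satisfies both boundary conditions of the gap $[y_{j-1},y_j]$. The lowest eigenvalue of this gap is therefore exactly $\mu$, and $\varpi=0$ there.

Next we compare $a_0$ with (5). The argument of $f$ in (18) equals $L_j+a_j+O\big((1+L_j)^3/X^2\big)$. With $r_i=(1+\sigma L_i)^{-2}$, iteration gives

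$$|a_0-\xi|\le\min\Big\{\frac2\sigma,\ \ \frac2\sigma\prod_{i\le J}r_i+\frac C{X^2}\sum_{j\le J}(1+L_j)^3\prod_{i<j}r_i\Big\}. \tag{19}$$

Let $\Delta$ be the sum of the right-hand sides for the two walls. It is bounded and independent of the length of the well. Since $\mathbb E r_i<1$, we have $\mathbb E\Delta\le C/X^2$.

It remains to average. The function $F$ vanishes for $t\le0$, and its slope at $t>0$ is at most $1+t/u$. For a well, every argument of $F$ that occurs is $L-X+O(1)$. Hence, for an isolated well,

$$\big|F(t\pm Cd^2/X)-F(L+\xi+\xi'-\ell)\big|\le C\Big(1+\frac1u\Big)\,d\,\Big(\frac{d^2}X+\Delta\Big)\mathbf 1_{\{L\ge X-C\}} . \tag{20}$$

We have $\mathbb E\,d^3\mathbf 1_{\{L\ge X-C\}}=O(p^X)$, and $p^X(1+1/u)=O(\rho)$ by (10). So the average of (20) is $O(\rho/X)$.

The remaining gaps contribute little, both to $\mathbb E\varpi/\kappa$ and to (12):

- Wells that are not isolated contribute $O(\rho Xp^{X/4})$.
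- Longer gaps contribute $O(\rho X^2p^{\sqrt X})$.
- Shorter gaps contribute nothing.

Combining these estimates with (12), (13) and (17) gives

$$\varepsilon\ge\frac{\pi^2}{\ell^2}-\frac{\kappa S_u(\ell)}\rho-\frac C{X^4},\qquad|\ell-X|\le R. \tag{21}$$

### D. Upper bound

For each isolated well, now use the recursion $a_J=0$, $a_{j-1}=f(L_j+a_j)$ on both sides. The estimate (19) still holds. Let $\chi_0$ be the ground state of the well with the resulting wall lengths.

Continue $\chi_0$ through $[y_0,y_J]$ as the piecewise linear solution of $-\chi''+V\chi=0$ that vanishes at $y_J$, and do the same on the left. Integration by parts shows that this tail, including the delta at $y_0$, contributes exactly $\chi_0(y_0)^2/a_0$ to $Q$.

The tails decrease monotonically away from the well. Their length is $O(X^2)$, and $\chi_0(y_0)^2=O(X^{-3})$. They can only increase the norm. After normalization, the orbital $\chi$ therefore satisfies

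$$Q(\chi)\le\lambda_0,\qquad \int\chi^4\le I+O(X^{-4})\le I\big(1+X^{-1}\big).$$

These orbitals do not depend on $\mu$, and they do not overlap. Placing $n_i$ bosons in the orbital $\chi_i$ gives a state of energy

$$\sum_iU_i(n_i),\qquad U_i(n)=nQ(\chi_i)+cn(n-1)\int\chi_i^4 .$$

For any real $\mu$, let $\Pi_-(\mu)=q\,\mathbb E\max_n[\mu n-U(n)]$, where gaps other than isolated wells count as zero. This function is finite and convex. Its one-sided derivatives are the particle densities obtained from the smallest and the largest maximizing $n$, and they range from $0$ to $\infty$.

Given $\rho'>\rho$, choose $\mu$ so that $\rho'$ lies between the two derivatives. Use the smallest maximizers on one arc of the ring and the largest on the rest, so that the density is $\rho'$. Remove the surplus bosons, which lowers $\sum_i U_i$, and let $\rho'\downarrow\rho$. We obtain

$$\varepsilon\le\varepsilon_{\rm tr}:=\sup_\mu\big[\mu-\Pi_-(\mu)/\rho\big]. \tag{22}$$

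By (14), (20) and the averages computed above,

$$\Pi_-(\pi^2/\ell^2)\ge\kappa\big[S_u(\ell)-C\rho/X\big],\qquad|\ell-X|\le R. \tag{23}$$

The same orbitals give the trial function $\psi\propto\sum_i\sqrt{n_i}\,\chi_i$ for (2). This replaces $n(n-1)$ by $n^2$, so

$$\varepsilon\le\varepsilon_{\rm GP}\le\varepsilon_{\rm tr}+Cc/X . \tag{24}$$

## IV. Random vacancies

Lemma 1 and Eq. (4) immediately give the mean-field GSE at every interaction strength.

**Theorem 1.** *For all $0<p<1$, $\sigma>0$ and $g>0$, the limit $\varepsilon_{\rm GP}$ exists and is nonrandom. There are $C,\gamma>0$ such that, for every $K$,*

$$0\le\max_{2g\le\mu\le2g+2\sigma}\big[\mu-\Pi^{(K)}(\mu)/g\big]-\varepsilon_{\rm GP}\le Ce^{-\gamma K}.$$

The remaining bounds of Sec. III give the main result.

**Theorem 2.** *Fix $0<p<1$ and $\sigma>0$. There are constants $C$ and $X_1$, depending only on $p$ and $\sigma$, with the following property. For all $c,\rho>0$ such that the solution of (9) satisfies $X\ge X_1$,*

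$$\boxed{\ \Big|\,\varepsilon-\frac{\pi^2}{X^2}+\frac{2\pi^2}{X^3}\,\Theta_u(X)\Big|\le\frac C{X^4}\ } \tag{25}$$

*Equivalently, $\pi/\sqrt\varepsilon=X+\Theta_u(X)+O(1/X)$. The same formula holds for $\varepsilon_{\rm GP}$, with $c=u=0$ in (9). If $\sigma>1$, the periodic function $\Theta_u$ is nonconstant for every $u\ge0$.*

*Proof.* Put $\Phi(y)=y+p^{-X}T_u(X+y)$. By (8) we can choose $R$, depending only on $p$ and $\sigma$, such that $\Phi(y)\ge\Phi(0)+1$ for $|y|\ge R$. For $\ell=X+y$ with $|y|\le R$, Eq. (10) gives

$$\frac{\pi^2}{\ell^2}-\frac{\kappa S_u(\ell)}\rho=\frac{\pi^2}{X^2}-\kappa\,\Phi(y)+O(X^{-4}). \tag{26}$$

The lower bound in (25) follows from (21).

For the upper bound we must locate the supremum in (22). The trial states of Sec. III D obey the decoupling bound of Sec. III C at every particle number. Hence $\Pi_-\le q\,\mathbb E\varpi$, and (23) is an equality up to $O(\kappa\rho/X)$.

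The concave function $\mu-\Pi_-(\mu)/\rho$ is therefore given by (26) for $|y|\le R$. It is smaller at $y=\pm R$ than at $y=0$, so its maximum lies inside this window. This proves (25) for $\varepsilon_{\rm tr}$, and hence for $\varepsilon$.

For the GP statement, let $c\to0$ at fixed $g$ in (24). The constants do not depend on $c$, and $T_u\to T_0$ locally uniformly.

For the last assertion, note that $T_u$ is convex with strictly negative slopes. Inverting the Legendre transform in (7) gives

$$T_u(x)=\max_X\,p^X\big[X+\Theta_u(X)-x\big].$$

If $\Theta_u$ were constant, $T_u$ would be a multiple of $p^x$. So would $G_1$, because $G_1(x)=S_u(x)-S_u(x+u)=-G_2'(x)$. Then $\mathcal N$ would be strictly decreasing. But for $\sigma>1$ the variable $\xi+\xi'$ ranges over an interval shorter than one, so $\mathcal N$ is constant on some intervals. This is a contradiction. ∎

### A. Closed form and comparison with the exponential fit

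In mean field $p^X=gX^2$. With $b=\ln(1/p)$, Theorem 2 gives, as $g\to0$,

$$\frac{\pi}{\sqrt{\varepsilon_{\rm GP}}}=\frac{\ln(1/g)-2\ln\ln(1/g)}b+O(1),\qquad \varepsilon_{\rm GP}\sim\pi^2\,\frac{\ln^2p}{\ln^2g}. \tag{27}$$

For strong deltas the $O(1)$ term is nearly elementary. Write $u_0gX^2=p^ns$, with $n$ an integer and $p<s\le1$. Then

$$\frac\pi{\sqrt{\varepsilon_{\rm GP}}}=n+\frac{2-s+p/s}{2(1-p)}+\zeta+O(1/X),\qquad\frac2{\sigma+1}\le\zeta\le\frac2\sigma . \tag{28}$$

For $P_0=10$ this fixes $\zeta$ to within $0.005$.

To derive (28), first replace $\xi+\xi'$ by zero in (6). For $0\le r<1$ this gives

$$G_1(n+r)=p^n(1-qr),\qquad G_2(n+r)=\frac{p^n}{2q}\big[(1-qr)^2+p\big].$$

The function $x+G_2(x)/(p^ns)$ is then minimal at $1-qr=s$, and its minimum equals the first two terms of (28). Replacing $\xi+\xi'$ by a constant adds that constant to the minimum. Since $\mathcal N$ increases with $\xi+\xi'$, the bounds on $\zeta$ follow.

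We can now test the exponential law. For any function $\varepsilon(p)=A_1e^{-A_2p}+A_3$, the values at four equally spaced points satisfy

$$\frac{(\varepsilon_1-\varepsilon_2)(\varepsilon_3-\varepsilon_4)}{(\varepsilon_2-\varepsilon_3)^2}=1 .$$

At $p=0.1,\,0.2,\,0.3,\,0.4$, Eq. (27) makes this ratio tend to $1.27\ldots$ as $g\to0$. So no exponential describes the GSE at small $g$, even with coefficients that depend on $g$.

At $g=0$ the GSE is at most $\pi^2/L_{\max}^2$, where $L_{\max}$ is the longest gap. It thus vanishes in the infinite system for every $p>0$.

### B. Removing only a few deltas

Let $\mathcal E_\nu$ be the bottom of the one-particle spectrum of the infinite comb with $\nu\ge0$ consecutive vacancies. Splitting the deltas in halves and using (15) gives

$$\frac{\pi^2}{(\nu+1+4/\sigma)^2}\le\mathcal E_\nu\le\frac{\pi^2}{(\nu+1)^2}.$$

For dilute vacancies the GSE descends through these values as a staircase:

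$$\varepsilon_{\rm GP}\to\mathcal E_\nu\qquad\text{if}\quad p\to0,\quad g/p^{\nu}\to0,\quad g/p^{\nu+1}\to\infty . \tag{29}$$

For the upper bound, take a compactly supported function with energy close to $\mathcal E_\nu$. Divide the ring into blocks of fixed length that can contain its support. A fraction of order $p^\nu$ of the blocks has the required pattern of vacancies. Sharing the bosons equally among them costs an interaction energy $O(g/p^\nu)$ per particle.

For the lower bound, we first show that every set $S$ of $\nu$ vacancies has one-particle energy at least $\mathcal E_\nu$. Suppose a site $j\notin S$ lies between $\min S$ and $\max S$. The reflection that exchanges $j$ and $\max S$ preserves the lattice. Apply the standard polarization to a function $\chi\ge0$ and to the indicator of $S$: move the larger value of each mirror pair to the left.

This preserves $\int\chi^2$, $\int\chi'^2$ and $\sum_{i\in\mathbb Z}\chi(i)^2$, and it does not decrease $\sum_{i\in S}\chi(i)^2$. So $Q$ does not increase, while the diameter of $S$ decreases. After finitely many steps the vacancies are consecutive.

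Now localize with a smooth partition $\sum_i\vartheta_i^2=1$ on windows of length $B$, at a kinetic cost of at most $C/B^2$ per particle. In a window with at most $\nu$ vacancies, $Q(\vartheta_i\psi)\ge\mathcal E_\nu\|\vartheta_i\psi\|^2$. The other windows cover a fraction at most $C_Bp^{\nu+1}$ of the ring. On them we use $g\psi^4-\mathcal E_\nu\psi^2\ge-\mathcal E_\nu^2/(4g)$. Thus

$$\varepsilon_{\rm GP}\ge\mathcal E_\nu-\frac C{B^2}-C_B\,\frac{p^{\nu+1}}g .$$

Letting $B\to\infty$ last proves (29).

A single vacancy has no effect on the energy per particle of the infinite system when $g>0$. By (3), its GP minimizer obeys $\psi^2\le(g+\sigma)/g$. Using this minimizer as a trial function for the perfect comb gives

$$0\le\varepsilon_{{\rm GP},M}^{\rm perfect}-\varepsilon_{{\rm GP},M}^{\rm one\ vacancy}\le\frac{\sigma(g+\sigma)}{gM}. \tag{30}$$

The extrapolated value $8.742$ for $g=1$ in Table IV of Ref. [9] exceeds the perfect-crystal value $8.154$. It therefore cannot be the thermodynamic limit.

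### C. Poisson scatterers and the lattice model

The proof of (25) uses only that the gaps are independent and positive, with a common law satisfying $\mathbb P(L>x+1)=p\,\mathbb P(L>x)$. It therefore applies to the Poisson deltas of Ref. [5], with intensity $b$ and $p=e^{-b}$. The density of gaps is then $b$, and $G_1(x)=(\mathbb Ee^{b\xi})^2e^{-bx}$. The minimization in (7) is elementary, and the oscillation disappears:

$$\frac\pi{\sqrt\varepsilon}=\frac1b\left[1+\ln\frac{b\,(\mathbb Ee^{b\xi})^2}{\rho\,(1-e^{-bu})}\right]+O(1/X). \tag{31}$$

The energy $\varepsilon_{\rm lat}$ of Bishop and Wehr [7] is the limit, which they show to exist, of the minimum of

$$\frac1M\sum_j\big[(\psi_{j+1}-\psi_j)^2+\sigma\eta_j\psi_j^2+g\psi_j^4\big],\qquad\sum_j\psi_j^2=M,$$

with Dirichlet ends. Let $p^X=gX^2$. Equal discrete sines in all gaps of length $n=\lfloor X\rfloor$ give

$$\varepsilon_{\rm lat}\le\frac{\pi^2}{n^2}+\frac{Cg}{np^n}=\frac{\pi^2}{X^2}+O(X^{-3}).$$

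Conversely, the linear interpolation of $\psi_j$ has the same quadratic energy and no larger quartic term. Its squared norm is $M-\frac16\sum_j(\psi_{j+1}-\psi_j)^2$. Normalizing it gives, for small $g$,

$$\varepsilon_{\rm GP}(g/2)\le\frac{\varepsilon_{\rm lat}}{1-\varepsilon_{\rm lat}/6}.$$

Hence (27) also holds for $\varepsilon_{\rm lat}$. The limit anticipated in Ref. [7] exists and equals $\pi^2$.

## V. Chemical potential, boson distribution and validity of mean field

The GP chemical potential is a slope of the convex function $g\,\varepsilon_{\rm GP}(g)$. Apply Theorem 2 at interaction $\beta g$ with $1/2\le\beta\le2$, which changes $X$ by $O(1)$. In terms of the $X$ belonging to $g$,

$$\beta\,\varepsilon_{\rm GP}(\beta g)=\frac{\beta\pi^2}{X^2}-\kappa\min_y\big[\beta y+p^{-X}T_0(X+y)\big]+O(X^{-4}).$$

The derivative of the minimum with respect to $\beta$ is the minimizing $y$. This is Lipschitz in $\beta$, because $T_0''=\mathcal N/u_0\ge p^x/C$. Difference quotients with step $\pm X^{-1/2}$ then give

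$$\frac\pi{\sqrt\mu}=x_*+O(X^{-1/2}),\qquad \mu-\varepsilon_{\rm GP}=\kappa\,\frac{G_2(x_*)}{G_1(x_*)}+O(X^{-7/2}), \tag{32}$$

where $x_*$ is the solution of $G_1(x_*)=u_0gX^2$.

The same bounds locate the bosons in the many-body ground state. Split all deltas in halves and take $\mu=\pi^2/X^2$. By (15), a boson in a gap of length at most $X-r$ costs at least $\mu+\kappa(r-4/\sigma)$. By Lemma 3, the other gaps together lower $H-\mu N$ by at most $C\kappa N+o(N)$.

Since $\varepsilon-\mu=O(\kappa)$, the fraction of bosons in gaps of length at most $X-r$ is at most $C/r$. Taking $r=X/2$, all but a fraction $O(1/X)$ of the gas occupies a fraction $O(Xp^{X/2})$ of the crystal.

Finally we compare the many-body and GP energies. Let $X_0$ solve $p^{X_0}=gX_0^2$. Equation (9) gives $0\le X-X_0\le cX_0^2/b$. Since $T_u=T_0[1+O(u)]$, for $cX_0^2\le1$ we obtain

$$\frac\pi{\sqrt\varepsilon}-\frac\pi{\sqrt{\varepsilon_{\rm GP}}}=O\big(cX_0^2+1/X_0\big).$$

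Mean-field theory thus reproduces the oscillating term whenever $c\ln^2g\to0$. The Lieb–Liniger parameter $c/\rho$ need not be small.

If instead $c$ is fixed and $\rho\to0$, then $X=b^{-1}\ln(1/\rho)+o(1)$. The difference above becomes $(2/b)\ln\ln(1/\rho)+O(1)$. In this regime mean-field theory gives the correct leading term, but its double logarithm is absent from the true energy.

## VI. Conclusions

We have obtained the GSE of a Bose gas in an infinite Dirac comb with random vacancies. In mean field it is an exponentially convergent limit of finite-cell averages for every $g>0$. For weak interaction or low density it is given by Eq. (25), for the full many-body problem and uniformly in the coupling.

At small $g$ the dependence on the vacancy fraction is not exponential. For dilute vacancies the GP energy descends through the bound-state energies of vacancy clusters. At a fixed vacancy fraction it follows $\pi^2\ln^2p/\ln^2g$, with a correction that oscillates with the length of the occupied gaps. The oscillation comes from the underlying crystal, and it is absent for Poisson scatterers.

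Equation (25) is asymptotic, and we have not evaluated its constants $C$ and $X_1$. We do not claim that it is accurate at the values $g=1,2$ used in Ref. [9]. Those values are covered by Theorem 1 and Eq. (30).

## References

[1] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[2] J. M. Luttinger and H. K. Sy, Phys. Rev. A **7**, 712 (1973).

[3] Th. M. Nieuwenhuizen, J. M. Luck, J. Canisius, J. L. van Hemmen and W. J. Ventevogel, J. Stat. Phys. **45**, 395 (1986).

[4] P. Lugan *et al.*, Phys. Rev. Lett. **98**, 170403 (2007); arXiv:cond-mat/0610389.

[5] R. Seiringer, J. Yngvason and V. A. Zagrebnov, *Disordered Bose Einstein condensates with interaction in one dimension*, arXiv:1207.7054.

[6] J. Kerner, M. Pechmann and W. Spitzer, *Bose–Einstein condensation in the Luttinger–Sy model with contact interaction*, arXiv:1804.07697.

[7] M. Bishop and J. Wehr, *Ground state energy of mean-field model of interacting bosons in Bernoulli potential*, arXiv:1212.1487.

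[8] F. Klopp and N. A. Veniaminov, *Interacting electrons in a random medium: a simple one-dimensional model*, arXiv:1408.5839.

[9] E. I. Guerrero-Cruz and M. A. Solís, *Vacancy effect on the ground-state energy of a Bose gas trapped by 1D imperfect artificial crystal*, arXiv:2607.08992.

[10] R. L. Hall and H. R. Post, Proc. Phys. Soc. **90**, 381 (1967).

[11] H. Schmidt, Phys. Rev. **105**, 425 (1957); H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960).
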